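\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Limiting distribution of orbits of lattices of semisimple groups in the moduli space of rank $k$ discrete subgroups in $d$-space}
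\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Ga$ be an irreducible lattice in a connected semisimple group $L\leq\SL(d,\R)$ without compact factors, of any real rank. We study the orbits of $\Ga$, ordered by an arbitrary norm, in the space of homothety classes of rank $k$ discrete subgroups of $\R^d$. We prove that all orbits starting in a given $k$-plane have a limiting distribution if and only if the plane satisfies a slope inequality, and we describe the limit. As an application, the density of orthogonal shapes conjectured by Sargent and Shapira for one hyperboloid holds for every indefinite rational quadratic form in at least three variables.
\end{abstract}

\section{Introduction}

Since the work of Ledrappier \cite{Led99}, much has been learned about how the orbits of a lattice are distributed in spaces that carry no invariant probability measure. The usual tool is the duality principle, which trades a sum over the lattice for an integral over a continuous group acting on a quotient of finite volume, see \cite{GW07,GN14}. Here we consider the space $X_{k,d}$ of homothety classes $[\La]$ of rank $k$ discrete subgroups of $V:=\R^d$. It is a bundle over the Grassmannian. The fiber $X_W$ over a $k$-plane $W$ is a copy of $\SL(k,\R)/\SL(k,\Z)$, and we write $m_W$ for its invariant probability measure.

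Bersudsky and Xing \cite{BX23} found the limiting distribution of the orbits of a lattice of $\SL(d,\R)$ for $k=d-1$ and the Hilbert--Schmidt norm. New phenomena appear for a lattice of a smaller group $L$, whose action is no longer transitive. Sargent and Shapira \cite{SS19} discovered that a lattice of $\SO(2,1)$ can preserve a circle in $X_{2,3}$, and proposed the study of discrete groups acting on $X_{k,d}$ in general. Gorodnik, Li and Sert \cite{GLS22} analyzed random walks of $\SL(2,\R)$ on such bundles, and left general acting groups as an open problem. Norm ball averages were determined by Bersudsky and Shah \cite{BS25} for $\SO(n,1)$ in its standard representation, even for pairs of orthogonal lattices. Irreducible actions of $\SL(2,\R)$ are the subject of Bersudsky, Kim and Lim \cite{BKL26}. All of these subgroups have real rank one. We solve the problem of norm ball averages for irreducible lattices of semisimple groups of any rank, in any representation.

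Throughout, $L\leq\SL(V)$ is a non-trivial connected semisimple group without compact factors. The lattice $\Ga\leq L$ is irreducible, meaning that $L'\Ga$ is dense for every non-trivial connected normal subgroup $L'$. This is automatic when $L$ is simple. We fix a representation $\pi$ of $L$ with finite kernel, for instance $V$ itself, and we let $\|g\|$ be an arbitrary norm of the matrix $\pi(g)$. Put
$$L_T:=\{g\in L:\|g\|\leq T\},\qquad \Ga_T:=\Ga\cap L_T,\qquad \mu_{T,\La}:=\frac{1}{\#\Ga_T}\sum_{\gamma\in\Ga_T}\de_{[\gamma\La]}.$$

Our criterion refers to the directions in which the balls grow. Fix a Cartan decomposition $L=K\exp(\fa^+)K$, with $\fa^+\subseteq\fa$ a closed Weyl chamber, and let $2\rho$ be the sum of the positive roots with multiplicities. Let $\tp(Y)$ be the largest eigenvalue of $Y\in\fa$ in the representation $\pi$. The set $\{Y\in\fa^+:\tp(Y)\leq1\}$ is a compact polytope. We denote by $\de>0$ the maximum of $2\rho$ on it, and by $\F$ the face where the maximum is attained.

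For $v\in\fa^+$ and a vector $w\neq0$ in an $L$-module, let $\chi_v(w)$ be the largest eigenvalue of $v$ on the submodule generated by $w$. For a subspace $0\neq U\subseteq V$ with Pl\"ucker vector $w_U\in\bigwedge^{\dim U}V$, set
$$\chi_v(U):=\chi_v(w_U),\qquad s_v(U):=\frac{\chi_v(U)}{\dim U}.$$
We call a $k$-plane $W$ \emph{semistable} if
\begin{equation}\label{eq:ss}
s_v(U)\geq s_v(W)\quad\text{for all subspaces }0\neq U\subseteq W\text{ and all }v\in\F.
\end{equation}
This condition depends only on the $L$-orbit of $W$, and does not involve $\Ga$.

\begin{theorem}\label{thm:main}
Let $W\subseteq V$ be a $k$-plane.
\begin{enumerate}
\item If $W$ is semistable, then for every $[\La]\in X_W$ the measures $\mu_{T,\La}$ converge, as $T\to\infty$, to a probability measure $\nu_\La$ on $X_{k,d}$.
\item If $W$ is not semistable, then $\mu_{T,\La}$ has no weak-$*$ limit for a residual set of $[\La]\in X_W$. Moreover, there is $\theta>0$ such that for a dense set of $[\La]\in X_W$, every accumulation point of $\mu_{T,\La}$ has mass at most $1-\theta$.
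\end{enumerate}
\end{theorem}

We turn to the limit $\nu_\La$. The group $G:=L\times\SL(W)$ acts on
$$\T^{i,j}:=V^{\otimes i}\otimes W^{\otimes j},$$
with $L$ acting on the first $i$ factors and $\SL(W)$ on the last $j$. We compute $\chi_v(w)$ for $w\in\T^{i,j}$ by viewing $w$ in the $L$-module $V^{\otimes(i+j)}$. Define $M_v\leq G$ as the identity component of the common stabilizer of the tensors
\begin{equation}\label{eq:M}
w\in\T^{i,j}\quad\text{with}\quad\chi_v(w)\leq j\,s_v(W),\qquad i,j\geq0.
\end{equation}
A probability measure is \emph{homogeneous} if it is the invariant measure on a closed orbit of a closed subgroup.

\begin{theorem}\label{thm:limit}
Let $W$ be semistable and let $[\La]\in X_W$.
\begin{enumerate}
\item For $v\in\F$, the group $M_v$ is generated by unipotent one-parameter subgroups. The homogeneous measure on the closure of $M_v\cdot(\Ga,[\La])$ in $L/\Ga\times X_W$ has the form $\int_{L/\Ga}\de_y\otimes m_{v,y}\,dy$, where $y\mapsto m_{v,y}$ is a continuous family of homogeneous measures on $X_W$.
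\item There is a probability space $(\Omega,\lambda)$, and for almost every $\om\in\Omega$ there are $v(\om)\in\F$, $g_\om\in L$ and an injective linear map $A_\om:W\to V$, such that
\begin{equation}\label{eq:nu}
\nu_\La=\int_\Omega(A_\om)_*\,m_{v(\om),\,g_\om^{-1}\Ga}\;d\lambda(\om).
\end{equation}
These data do not depend on $\Ga$ or $\La$, and $v(\om)$ is uniformly distributed in $\F$.
\end{enumerate}
\end{theorem}

The measure $\lambda$ is given explicitly in \eqref{eq:lambda}. If $M_v\supseteq\SL(W)$ for almost every $v$, then \eqref{eq:nu} becomes
\begin{equation}\label{eq:lift}
\nu_\La=\int m_U\,d\bar\nu(U),
\end{equation}
where $\bar\nu$ is the distribution of the plane $A_\om W$. In the language of \cite{SS19}, the limit is then the natural lift of $\bar\nu$, and it is the same for all $\Ga$ and all $[\La]\in X_W$.

\subsection{Main motivating example -- indefinite orthogonal groups}

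\begin{theorem}\label{thm:SO}
Let $L=\SO(p,q)^\circ$ with $p\geq q\geq1$ and $d=p+q\geq3$. Let $\Ga\leq L$ be any lattice, let $\|\cdot\|$ be any norm on $\mathrm{End}(V)$, and let $W$ be a $k$-plane with $1\leq k<d$. If $p=q$, assume that $W$ contains no totally isotropic $q$-plane. Then $W$ is semistable, so every orbit starting in $X_W$ has a limiting distribution. Furthermore:
\begin{enumerate}
\item If $k>q$, then $\nu_\La$ is the natural lift \eqref{eq:lift}, except possibly when $d=3$ and $W$ is degenerate.
\item If $k\leq q<p$, then $\nu_\La=\int_\Omega\de_{[A_\om\La]}\,d\lambda(\om)$.
\end{enumerate}
In contrast, if $p=q$, a $(q+1)$-plane containing a totally isotropic $q$-plane is not semistable.
\end{theorem}

The exception in the first part is the one discovered in \cite{SS19}. The case $q=1$ is due to \cite{BS25}. The last assertion shows that in higher rank limits can fail to exist even in the standard representation.

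The \emph{shape} of a discrete subgroup is its class up to isometries and dilations. For $u\in\Z^d$, let $u^\perp$ denote the Euclidean orthogonal complement.

\begin{corollary}\label{cor:shapes}
Let $Q$ be a non-degenerate indefinite rational quadratic form in $d\geq3$ variables, and let $a\neq0$ be a value of $Q$ on $\Z^d$. Then the shapes of the lattices $\Z^d\cap u^\perp$, for $u\in\Z^d$ with $Q(u)=a$, are dense in the space of shapes of rank $d-1$.
\end{corollary}

For $Q=2xz-y^2$ and $a=1$ this is Conjecture 1.1 of \cite{SS19}. That conjecture was proved in \cite{BS25}, whose results cover signature $(n,1)$, and earlier in unpublished work of Bader and Shapira reported there.

\subsection{Paper organization}

We take two ideas from \cite{BX23}. The first is to reach the lattice averages through duality and volume estimates. The second, which that paper credits to discussions with Shah, is that vectors are still expanded when the translated set \emph{shrinks} slowly enough \cite[Lemma 3.6]{BX23}. Shrinking curves also appear in \cite{Sha09}.

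The new step is to let the shrinking take place along the radial parameter of the ball. In Section \ref{sec:vol} we cut $L_T$ into curves that do not depend on $T$. Each one is a ray of $\exp(\fa^+)$ multiplied by an arc in $K$ that tends slowly to a point. In Section \ref{sec:curves} we show that semistability makes almost every such curve non-contracting in $G$. The theorem of Bersudsky, Shah and Xing on o-minimal curves \cite{BSX24}, which rests on Ratner's theorems, then applies to one curve at a time. Section \ref{sec:proof} returns to $\Ga$ and proves Theorems \ref{thm:main} and \ref{thm:limit}. Section \ref{sec:SO} treats orthogonal groups.

Slopes defined by expansion rates were used by Breuillard and de Saxc\'e \cite{BdS21} in Diophantine approximation, and \eqref{eq:ss} is modeled on their notion. A related stability condition governs Yang's theorem on translates of analytic curves \cite{Yan20}, which is used in \cite{BKL26}.

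\section*{Notations and conventions}
We write $|\cdot|$ for Euclidean norms, including the induced norms on tensors. We regard $\bigwedge^jU$ as a subspace of $U^{\otimes j}$. The Haar measure of $L$ is normalized by $\vol(L/\Ga)=1$. For $v\in\fa$, let $L_v$ be the product of the simple factors of $L$ in which $v$ has a non-zero component. For a bounded function $u$ on $[0,\infty)$ we put
$$\overline{\Av}(u):=\limsup_{R\to\infty}\frac1R\int_1^Ru(\de^{-1}\log\tau)\,d\tau,$$
and we write $\Av(u)$ when the limit exists. A curve $x(t)$ is \emph{equidistributed} for a measure $m$ if $\Av(f\circ x)=m(f)$ for all continuous compactly supported $f$.

\section{Volume estimates along curves in norm balls}\label{sec:vol}

Let $r$ be the dimension of the linear span of $\F$, and let $\mathcal A$ be the affine span of $\F$. Choose a complement $\fb\subseteq\ker\rho$ to the linear span of $\F$ in $\fa$. Every non-zero $Y\in\fa^+$ can be written uniquely as
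$$Y=tv+b,\qquad t=2\rho(Y)/\de>0,\quad v\in\mathcal A,\quad b\in\fb,$$
and $dY=t^{r-1}dt\,dv\,db$. On a space of dimension zero, Lebesgue measure means a point mass.

Let $\eta_v:[0,\infty)\to K$, for $v\in\mathcal A$, be any measurable family of continuous arcs with $\eta_v(t)\to1$ as $t\to\infty$. We will choose them in Section \ref{sec:curves}. Put $\Omega:=K\times\mathcal A\times\fb\times K$, with the product measure $d\om$, and for $\om=(\ka_1,v,b,\ka_2)$ define
\begin{equation}\label{eq:curve}
\ell_\om(t):=\ka_1\exp(tv+b)\,\eta_v(t)\,\ka_2 .
\end{equation}

\begin{proposition}\label{prop:vol}
There is $C>0$ with $\vol(L_T)\sim CT^\de(\log T)^{r-1}$. There is a probability measure $\lambda$ on $\Omega$, independent of the arcs and absolutely continuous with respect to $d\om$, for which $v$ is uniformly distributed in $\F$, and such that for every bounded measurable $F:L\to\R$,
$$\limsup_{T\to\infty}\frac1{\vol(L_T)}\int_{L_T}F(g)\,dg\leq\int_\Omega\overline{\Av}(F\circ\ell_\om)\,d\lambda(\om).$$
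If $\Av(F\circ\ell_\om)$ exists almost everywhere, then the averages on the left converge to its integral.
\end{proposition}

The volume asymptotics are known \cite{GW07,Mau07}. We include the computation because we need it curve by curve.

In Cartan coordinates the Haar measure is $J(Y)\,d\ka_1\,dY\,d\ka_2$, where $J(Y)=\prod_{\alpha>0}(2\sinh\alpha(Y))^{m_\alpha}$ on $\fa^+$ and $J=0$ elsewhere. For fixed $\ka_1$ and $Y$, the substitution $\ka_2\mapsto\eta_v(t)\ka_2$ preserves $d\ka_2$. Hence
\begin{equation}\label{eq:foliation}
\int_{L_T}F\,dg=\int_\Omega\int_0^\infty F(\ell_\om(t))\,d\sigma_{T,\om}(t)\,d\om,\qquad
d\sigma_{T,\om}:=\mathbf 1_{\{\|\ell_\om(t)\|\leq T\}}\,J(tv+b)\,t^{r-1}dt .
\end{equation}

\begin{lemma}\label{lem:dom}
The measure $\sigma_{T,\om}$ vanishes unless $v$ lies in a fixed bounded set. For some $c>0$ its mass is $O(T^\de(\log T)^{r-1}e^{-c|b|})$, uniformly in $\om$ and $T\geq2$.
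\end{lemma}

\begin{proof}
On $\fa^+$ we have $|Y|\ll2\rho(Y)=\de t$, which bounds $v$. The function $\tp-2\rho/\de$ is non-negative on $\fa^+$ and vanishes only on $\R_{\geq0}\F$, where $b=0$. Divide $\fa^+$ into finitely many polyhedral cones on which this function is linear. Checking on their extreme rays, we find $c'>0$ with
$$\tp(tv+b)\geq t+c'|b|\quad\text{whenever }tv+b\in\fa^+.$$
Since $\|\ell_\om(t)\|\gg e^{\tp(tv+b)}$, the measure is supported on $t\leq\log T-c'|b|+O(1)$. It remains to integrate the bound $J(tv+b)\leq e^{\de t}$.
\end{proof}

Let $v$ be in the relative interior of $\F$. A positive root either vanishes on $\F$ or is positive at $v$. A weight of $\pi$ is either identically $1$ on $\F$ or smaller than $1$ at $v$. Therefore the limits
$$J_0(b):=\lim_{t\to\infty}e^{-\de t}J(tv+b),\qquad n_\om:=\lim_{t\to\infty}e^{-t}\|\ell_\om(t)\|=\|\pi(\ka_1\exp b)\,P\,\pi(\ka_2)\|>0$$
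exist and do not depend on $v$. Here $P$ is the projection to the weight spaces whose weights equal $1$ on $\F$. The function $J_0$ is positive near the $\fb$-component of any regular element of $\fa^+$.

\begin{lemma}\label{lem:asym}
Fix $\om$ and let $T\to\infty$. If $v\notin\F$, the mass of $\sigma_{T,\om}$ is $o(T^\de)$. If $v$ is in the relative interior of $\F$, then, uniformly over measurable $u$ with $|u|\leq1$,
$$\frac{1}{T^\de(\log T)^{r-1}}\int u\,d\sigma_{T,\om}=\frac{J_0(b)}{\de\,n_\om^{\de}}\cdot\frac1R\int_1^Ru(\de^{-1}\log\tau)\,d\tau+o(1),\qquad R:=(T/n_\om)^\de .$$
\end{lemma}

\begin{proof}
If $v\notin\fa^+$, then $J(tv+b)=0$ for large $t$. If $v\in\fa^+\smallsetminus\F$, then $\tp(v)>1$ and the measure is supported on $t\leq\log T/\tp(v)+O(1)$. This proves the first claim.

For the second, use the variable $\tau=e^{\de t}$. The set $\{\|\ell_\om(t)\|\leq T\}$ becomes $[1,R]$, up to a subset of $[1,2R]$ of length $o(R)$. On this set the density is $\de^{-1}(J_0(b)+o(1))(\de^{-1}\log\tau)^{r-1}$ as $\tau\to\infty$. For each fixed $\epsilon>0$ we have $\de^{-1}\log\tau\sim\log T$ on $[\epsilon R,R]$, and the range $\tau<\epsilon R$ contributes $O(\epsilon)$ after normalization.
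\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vol}]
The relative boundary of $\F$ is a null set. By \eqref{eq:foliation}, the two lemmata and dominated convergence, the volume asymptotics hold with $C=\de^{-1}\int_{v\in\F}J_0(b)n_\om^{-\de}d\om\in(0,\infty)$. Put
\begin{equation}\label{eq:lambda}
d\lambda:=(C\de)^{-1}\,\mathbf 1_\F(v)\,J_0(b)\,n_\om^{-\de}\,d\om .
\end{equation}
The inequality follows from Lemma \ref{lem:asym} and Fatou's lemma, with the majorant of Lemma \ref{lem:dom}. Applying it to $F$ and $-F$ gives the last assertion.
\end{proof}

\section{Equidistribution along the curves}\label{sec:curves}

Fix a $k$-plane $W$. For $g\in L$, the polar decomposition of $g|_W$ reads
$$g|_W=\cov(g)^{1/k}\,\iota(g)\,c(g),\qquad \cov(g):=|gw_W|/|w_W|,$$
where $\iota(g):W\to V$ is an isometric embedding and $c(g)\in\SL(W)$ is positive definite. Put $\Phi(g):=(g,c(g))\in G$. Then
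\begin{equation}\label{eq:polar}
[g\La]=\iota(g)c(g)[\La]\quad\text{for }[\La]\in X_W,\qquad |\Phi(g)w|=\cov(g)^{-j/k}\,|gw|\quad\text{for }w\in\T^{i,j}.
\end{equation}
This section proves the following two statements.

\begin{proposition}\label{prop:M}
Let $W$ be semistable and $v\in\F$. Then $M_v$ is generated by unipotent one-parameter subgroups, and its projection to $L$ contains $L_v$. If $j\leq d$ and $0\neq w\in W^{\otimes j}$ is fixed by $M_v$, then $\chi_v(w)\leq j\,s_v(W)$.
\end{proposition}

\begin{theorem}\label{thm:curves}
The arcs $\eta_v$ can be chosen, independently of $\Ga$, so that the following hold for $\lambda$-almost every $\om=(\ka_1,v,b,\ka_2)$.
\begin{enumerate}
\item The curve $\ell_\om(t)\Ga$ is equidistributed for the invariant probability on $L/\Ga$.
\item If $U\subseteq W$ and $s_v(U)<s_v(W)$, then $c(\ell_\om(t))w_U\to0$.
\item If $W$ is semistable, there is $(g_\om,h_\om)\in G$, independent of $\Ga$, with the following property. For every $z\in L/\Ga\times X_W$, the curve $\Phi(\ell_\om(t))z$ is equidistributed for the translate by $(g_\om,h_\om)$ of the homogeneous measure on $\overline{M_vz}$.
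\end{enumerate}
\end{theorem}

The dynamical input is the next theorem. Recall that $\overline{Hz}$ carries a homogeneous measure whenever $H$ is generated by unipotent one-parameter subgroups \cite{Rat91}.

\begin{theorem}[{\cite[Proposition 1.6, Theorems 1.7 and 2.5]{BSX24}}]\label{thm:BSX}
Let $\mathcal G\leq\SL(n,\R)$ be a closed connected subgroup that admits a lattice. Let $\varphi:[1,\infty)\to\mathcal G$ be continuous and definable in a polynomially bounded o-minimal structure. Assume that $\varphi$ is non-contracting, that is, $\varphi(\tau)w_U\not\to0$ for every subspace $0\neq U\subseteq\R^n$. Then there are a closed connected subgroup $H\leq\mathcal G$ generated by unipotent one-parameter subgroups, called the hull, and an element $g_\infty\in\mathcal G$, such that:
\begin{enumerate}
\item[(i)] $\varphi(\tau)\in\beta(\tau)H$ for a continuous curve $\beta(\tau)\to g_\infty$;
\item[(ii)] $H$ fixes every vector $w$ of a rational representation of $\SL(n,\R)$ for which $\varphi(\tau)w$ is bounded;
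\item[(iii)] for every lattice $\Delta\leq\mathcal G$ and every $z\in\mathcal G/\Delta$, the measures $\frac1R\int_1^R\de_{\varphi(\tau)z}\,d\tau$ converge to the translate by $g_\infty$ of the homogeneous measure on $\overline{Hz}$.
\end{enumerate}
\end{theorem}

\subsection{Expanding property along shrinking arcs}

Let $v\in\fa^+$, $\ka\in K$, and let $w\neq0$ be a vector in an $L$-module. Denote by $\chi_{v,\ka}(w)$ the largest eigenvalue of $v$ for which $\ka w$ has a non-zero component, so that
$$|\exp(tv)\ka w|\asymp e^{t\chi_{v,\ka}(w)}\quad\text{for }t\geq0.$$
We write $\chi_{v,\ka}(U):=\chi_{v,\ka}(w_U)$. We have $\chi_{v,\ka}(w)\leq\chi_v(w)$, \emph{with equality for almost every $\ka$}. Indeed, the sum of the eigenspaces with eigenvalue smaller than $\chi_v(w)$ is invariant under $\exp(\fa)$ and the negative root groups. By the Iwasawa decomposition, if it contained $Kw$ it would contain $Lw$, which is false. So equality fails only on a proper analytic subset of the connected group $K$.

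Fix a basis $Z_1,\dots,Z_l$ of the Lie algebra of $K$, and numbers $\beta_1,\dots,\beta_l\in(0,1)$ that are linearly independent over $\mathbb Q$. Define
$$\eta(t):=\exp\big(e^{-\beta_1t}Z_1+\dots+e^{-\beta_lt}Z_l\big).$$
The following analogue of \cite[Lemma 3.6]{BX23} says that this arc recovers almost the full rate $\chi_v(w)$ from \emph{every} starting point $\ka$.

\begin{lemma}\label{lem:expand}
For every finite-dimensional $L$-module $E$ there is $D\geq1$ such that for all $v\in\fa^+$, $\ka\in K$, $\varepsilon>0$ and $0\neq w\in E$,
$$e^{t(\chi_v(w)-D\varepsilon)}\ll|\exp(tv)\eta(\varepsilon t)\ka w|\ll e^{t\chi_v(w)}\qquad\text{as }t\to\infty.$$
If $\chi_{v,\ka}(w)=\chi_v(w)$, the middle term is $\asymp e^{t\chi_v(w)}$. The implied constants may depend on everything except $t$.
\end{lemma}

\begin{proof}
The upper bound is clear, and the last assertion holds because $\eta(\varepsilon t)\to1$.

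The functions $z\mapsto\xi(\exp(\sum z_iZ_i)w')$, for $\xi\in E^*$ and $w'\in E$, span a finite-dimensional space of analytic functions on $\R^l$. Hence there is $D\geq1$ such that every non-zero function in this space has a non-zero Taylor coefficient of degree at most $D$ at the origin.

Choose $\xi\in E^*$ that does not vanish on all of $Kw$ and satisfies $\xi\circ\exp(tv)=e^{t\chi_v(w)}\xi$. Then $f(z):=\xi(\exp(\sum z_iZ_i)\ka w)$ is not the zero function. Substituting $z_i=e^{-\beta_i\varepsilon t}$ turns its monomials into exponentials with pairwise distinct rates, and only finitely many of these rates lie below any given bound. So a single monomial dominates as $t\to\infty$, and its rate of decay is at most $D\varepsilon$. Thus $|\xi(\eta(\varepsilon t)\ka w)|\gg e^{-D\varepsilon t}$, which gives the lower bound.
\end{proof}

The loss $D\varepsilon$ is too large for subspaces where \eqref{eq:ss} is an equality, and there may be a continuum of these. We handle them all at once by a Jordan--H\"older argument of the kind familiar from the theory of slopes.

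\begin{lemma}\label{lem:JH}
Let $W$ be semistable and $v\in\F$. For almost every $\ka\in K$, we have $\chi_{v,\ka}(U)=\chi_v(U)$ for all $U\subseteq W$ with $s_v(U)=s_v(W)$.
\end{lemma}

\begin{proof}
For $U\subseteq W$ put
$$e_\ka(U):=\chi_{v,\ka}(U)-s_v(W)\dim U,\qquad e(U):=\chi_v(U)-s_v(W)\dim U,$$
with $e_\ka(0)=e(0)=0$. Then $e_\ka\leq e$ and $e\geq0$. For decomposable multivectors one has $|x\wedge y\wedge z|\,|x|\leq|x\wedge y|\,|x\wedge z|$. Comparing growth rates under $\exp(tv)\ka$, we obtain
\begin{equation}\label{eq:submod}
e_\ka(U+U')+e_\ka(U\cap U')\leq e_\ka(U)+e_\ka(U').
\end{equation}
Taking $\ka$ generic for these four subspaces gives the same inequality for $e$. Hence the family $\mathcal S:=\{U:e(U)=0\}$ is closed under sums and intersections.

Choose a maximal chain $0=W_0\subset\dots\subset W_n=W$ in $\mathcal S$. For almost every $\ka$, we have $e_\ka(W_i)=0$ for all $i$. Fix such a $\ka$, and let $U\in\mathcal S$. The space $(U+W_{i-1})\cap W_i$ belongs to $\mathcal S$ and lies between $W_{i-1}$ and $W_i$, so it equals one of them. By \eqref{eq:submod}, $e_\ka(U+W_i)\leq e_\ka(U+W_{i-1})$. Therefore
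$$0=e_\ka(W)\leq e_\ka(U)\leq e(U)=0.\qedhere$$
\end{proof}

\subsection{The choice of the arcs}

The constant $D$ depends on the module, so one arc can only serve finitely many modules. The following uniform version of Chevalley's theorem shows that this is enough.

\begin{lemma}\label{lem:chev}
There is an integer $N\geq d$ with the following property. Every subgroup of $G$ generated by unipotent one-parameter subgroups is the identity component of the common stabilizer in $G$ of some vectors from the spaces $\T^{i,j}$ with $i+j\leq N$. Every such subgroup of $L$ is the identity component of the common stabilizer in $L$ of some vectors from the spaces $\T^{i,0}$ with $i\leq N$.
\end{lemma}

\begin{proof}
Let $H\leq\SL(n,\R)$ be generated by unipotent one-parameter subgroups. It is the identity component of its Zariski closure, see \cite[Remark 2.4]{BSX24}. The nilpotent elements of its Lie algebra span an $\mathrm{Ad}(H)$-invariant subspace containing a set of generators, so the Lie algebra has a basis $X_1,\dots,X_p$ of nilpotent matrices. The map $(t_i)\mapsto\prod\exp(t_iX_i)$ is polynomial of degree at most $n^3$ in fewer than $n^2$ variables, and its image is Zariski dense in $H$. By B\'ezout's inequality, the Zariski closure of $H$ has bounded degree. It is therefore the zero set of polynomials of degree at most $N_0$, where $N_0$ depends only on $n$, see \cite{Hei83}.

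Let $\mathcal P$ be the space of polynomials of degree at most $N_0$ on $n\times n$ matrices, with the action by right translation. Let $I\subseteq\mathcal P$ consist of those that vanish on $H$. The group $H$ preserves $I$, and it fixes $w_I$ because it is generated by unipotents. Conversely, if $g$ preserves $I$, then $f(g)=(g\cdot f)(1)=0$ for all $f\in I$, so $g$ lies in the Zariski closure of $H$. Thus $H$ is the identity component of the stabilizer of $w_I$.

The exterior algebra of $\mathcal P$ embeds in a finite direct sum of tensor powers of $\R^n$. Apply this with $\R^n=V\oplus W$ and with $\R^n=V$, and split $w_I$ into its components.
\end{proof}

Let $D$ be valid in Lemma \ref{lem:expand} for all the modules $V^{\otimes i}$ with $i\leq N$. For $v\in\F$, let $\mathrm{gap}(v)$ be the smallest positive number of the form $a-j\,s_v(W)$, where $i+j\leq N$ and $a$ is an eigenvalue of $v$ on $V^{\otimes(i+j)}$. We choose
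$$\eta_v(t):=\eta\Big(\frac{\mathrm{gap}(v)}{2D}\,t\Big)\quad\text{for }v\in\F,$$
and $\eta_v\equiv1$ for $v\notin\F$.

Call $\om=(\ka_1,v,b,\ka_2)$ \emph{regular} if $v\in\F$, if $\chi_{v,\ka_2}(W)=\chi_v(W)$, and if, in case $W$ is semistable, $\ka_2$ satisfies the conclusion of Lemma \ref{lem:JH}. These conditions are semialgebraic, and for each $v\in\F$ they hold for almost every $\ka_2$. Hence $\lambda$-almost every $\om$ is regular.

For regular $\om$ we have $\cov(\ell_\om(t))\asymp e^{tks_v(W)}$. By \eqref{eq:polar} and Lemma \ref{lem:expand}, every non-zero $w\in\T^{i,j}$ satisfies
\begin{align}
&|\Phi(\ell_\om(t))w|\ll e^{t(\chi_v(w)-js_v(W))},\label{eq:upper}\\
&|\Phi(\ell_\om(t))w|\to\infty\qquad\text{if }\chi_v(w)>j\,s_v(W)\text{ and }i+j\leq N.\label{eq:lower}
\end{align}

Finally, put $t=\de^{-1}\log\tau$. The entries of $\ell_\om(t)$ are then built from real powers of $\tau$ and restricted analytic functions, and the maps $c$ and $\iota$ are semialgebraic. So $\ell_\om$, $\Phi\circ\ell_\om$ and $\iota\circ\ell_\om$, as functions of $\tau\geq1$, are definable in the structure $\R_{\mathrm{an}}^{\R}$. This structure is o-minimal and polynomially bounded \cite{Mil94}.

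\subsection{The non-contraction property}

\begin{lemma}\label{lem:nc}
Let $\om$ be regular. Then $\ell_\om$ is non-contracting in $\SL(V)$. If $W$ is semistable, then $\Phi\circ\ell_\om$ is non-contracting in $\SL(V\oplus W)$.
\end{lemma}

\begin{proof}
Let $0\neq U\subseteq V$. Since $v$ has trace zero on every $L$-module, $\chi_v(U)\geq0$. If the inequality is strict, then $|\ell_\om(t)w_U|\to\infty$ by \eqref{eq:lower}. Otherwise $v$ acts as zero on the module generated by $w_U$. The remaining factors in \eqref{eq:curve} stay in a compact set, so $|\ell_\om(t)w_U|\asymp1$.

Now let $W$ be semistable and $0\neq U\subseteq W$. If $s_v(U)>s_v(W)$, then $|c(\ell_\om(t))w_U|\to\infty$ by \eqref{eq:lower}. If $s_v(U)=s_v(W)$, then regularity, the last assertion of Lemma \ref{lem:expand}, and \eqref{eq:polar} give $|c(\ell_\om(t))w_U|\asymp1$.

Finally, let $U\subseteq V\oplus W$. Put $U_1:=U\cap V$, and let $U_2$ be the projection of $U$ to $W$. The component of $w_U$ in the $G$-invariant summand $\bigwedge^{\dim U_1}V\otimes\bigwedge^{\dim U_2}W$ is a non-zero multiple of $w_{U_1}\otimes w_{U_2}$, where $w_{\{0\}}:=1$. By the two previous paragraphs, its image stays away from zero.
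\end{proof}

\subsection{Identifying the hull -- concluding equidistribution}

\begin{proof}[Proof of Proposition \ref{prop:M} and Theorem \ref{thm:curves}]
Let $\om$ be regular, and recall that every $v\in\F$ occurs in some regular $\om$. Part 2 of the theorem is immediate from \eqref{eq:upper}.

We claim that if $H_0\leq L$ is generated by unipotent one-parameter subgroups and $\ell_\om$ is bounded modulo $H_0$, then $H_0\supseteq L_v$. Let $w\in\T^{i,0}$ be one of the non-zero vectors that define $H_0$ in Lemma \ref{lem:chev}. Then $\ell_\om(t)w$ is bounded, so $\chi_v(w)\leq0$ by \eqref{eq:lower}. Hence $v$ acts as zero on the module generated by $w$, and so does the ideal generated by $v$. Thus $L_v$ fixes all these vectors, and the claim follows.

By Lemma \ref{lem:nc}, Theorem \ref{thm:BSX} applies to $\ell_\om$ in $L$. The hull contains $L_v$ by the claim, and $L_v\Ga$ is dense. This proves part 1.

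Let $W$ be semistable. Then Theorem \ref{thm:BSX} also applies to $\Phi\circ\ell_\om$ in $G$. Let $H$ be the hull. By \eqref{eq:upper}, the tensors \eqref{eq:M} have bounded trajectories, so $H\subseteq M_v$ by (ii). In the other direction, an $H$-fixed tensor has a bounded trajectory by (i). If it lies in $\T^{i,j}$ with $i+j\leq N$, then \eqref{eq:lower} shows that it is one of the tensors \eqref{eq:M}. By Lemma \ref{lem:chev}, we get $M_v\subseteq H$.

So $H=M_v$, and part 3 follows from (iii). The previous paragraph also proves the first and last assertions of Proposition \ref{prop:M}. The remaining one is the claim, applied to the projection of $H$ to $L$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:limit}: The limiting measure on $X_{k,d}$}\label{sec:proof}

We pass from $L$ to $\Ga$ by the duality argument of \cite{GW07}, in the form adapted to product spaces in \cite[Section 2]{BS25}.

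Fix $f\in C_c(X_{k,d})$ with $0\leq f\leq1$. For $\epsilon\in(0,1)$, choose a neighborhood $O_\epsilon$ of $1$ in $L$, shrinking to $1$ as $\epsilon\to0$, such that
$$|f(g'x)-f(x)|\leq\epsilon,\qquad(1+\epsilon)^{-1}\|g\|\leq\|g'g\|\leq(1+\epsilon)\|g\|$$
for all $g'\in O_\epsilon$, $x\in X_{k,d}$ and $g\in L$. Let $\xi_\epsilon\in C_c(O_\epsilon)$ be non-negative with integral $1$, and put $\psi_\epsilon(g\Ga):=\sum_{\gamma\in\Ga}\xi_\epsilon(g\gamma)$.

\begin{lemma}\label{lem:duality}
For every $[\La]\in X_W$,
$$\limsup_{T\to\infty}\Big|\mu_{T,\La}(f)-\frac1{\vol(L_T)}\int_{L_T}\psi_\epsilon(g\Ga)f([g\La])\,dg\Big|=O(\epsilon).$$
\end{lemma}

\begin{proof}
Unfolding gives
\begin{equation}\label{eq:unfold}
\int_{L_T}\psi_\epsilon(g\Ga)f([g\La])\,dg=\sum_{\gamma\in\Ga}\int_L\xi_\epsilon(g')\,\mathbf 1_{L_T}(g'\gamma)\,f([g'\gamma\La])\,dg'.
\end{equation}
With $1$ in place of $f$, the right side lies between $\#\Ga_{T/(1+\epsilon)}$ and $\#\Ga_{(1+\epsilon)T}$. The left side is then asymptotic to $\vol(L_T)$, by Proposition \ref{prop:vol} and Theorem \ref{thm:curves}(1). Since $\epsilon$ is arbitrary, the volume asymptotics give $\#\Ga_T\sim\vol(L_T)$.

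For our $f$, the right side of \eqref{eq:unfold} differs from $\sum_{\gamma\in\Ga_T}f([\gamma\La])$ by at most
$$\epsilon\,\#\Ga_T+\#\Ga_{(1+\epsilon)T}-\#\Ga_{T/(1+\epsilon)}.$$
For large $T$ this is $O(\epsilon\,\vol(L_T))$.
\end{proof}

\subsection{The semistable case}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and Theorem \ref{thm:limit}]
Put $z:=(\Ga,[\La])$ and let $v\in\F$. By Proposition \ref{prop:M} and Ratner's theorem, $\overline{M_vz}=Fz$ for a closed connected group $F\supseteq M_v$, and $Fz$ carries an $F$-invariant probability measure.

The image of this measure in $L/\Ga$ is $L_v$-invariant. Since $L_v$ is normal and $L_v\Ga$ is dense, the image is the Haar measure. It is carried by one orbit of the projection of $F$, so $F$ projects onto $L$. Thus $Fz\to L/\Ga$ is a map of homogeneous spaces of $F$, both of finite volume.

The fiber over $\Ga$ is a closed orbit of $F_1:=F\cap(\Ga\times\SL(W))$, and it has an $F_1$-invariant probability measure $m_{v,\Ga}$ by \cite[Lemma 1.6]{Rag72}. The conditional measure over $g\Ga$ is $m_{v,g\Ga}=h_*m_{v,\Ga}$, for any $h$ with $(g,h)\in F$. It depends continuously on $g\Ga$, because $F\to L$ has local sections. This proves Theorem \ref{thm:limit}(1).

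Let $\om$ be regular. The bounded definable curve $\iota(\ell_\om(t))$ has a limit $\iota_\om$, and $f\circ\iota(\ell_\om(t))\to f\circ\iota_\om$ uniformly on $X_W$. Put $A_\om:=\iota_\om h_\om$. By \eqref{eq:polar} and Theorem \ref{thm:curves}(3),
\begin{equation}\label{eq:leaf}
\Av\big(\psi_\epsilon(\ell_\om(t)\Ga)\,f([\ell_\om(t)\La])\big)=\int_{L/\Ga}\psi_\epsilon(y)\;m_{v,\,g_\om^{-1}y}(f\circ A_\om)\,dy .
\end{equation}
By Proposition \ref{prop:vol}, the average over $L_T$ in Lemma \ref{lem:duality} converges to the $\lambda$-integral of \eqref{eq:leaf}.

The quantity \eqref{eq:leaf} lies in $[0,1]$. As $\epsilon\to0$ it tends to $m_{v,g_\om^{-1}\Ga}(f\circ A_\om)$, which is therefore measurable in $\om$. By dominated convergence and Lemma \ref{lem:duality}, $\mu_{T,\La}(f)\to\nu_\La(f)$, with $\nu_\La$ as in \eqref{eq:nu}. This measure is an average of probability measures, so its mass is $1$.
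\end{proof}

\begin{remark}\label{rem:irr}
Irreducibility was used only to know that $L_v\Ga$ is dense. If $L_v=L$ for almost every $v\in\F$, then the results hold for every lattice, with Theorem \ref{thm:limit}(1) valid for those $v$.
\end{remark}

\subsection{The unstable case}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $U\subset W$ violate \eqref{eq:ss}. Slopes are continuous in $v$, so the set $\F':=\{v\in\F:s_v(U)<s_v(W)\}$ is non-empty and relatively open. Hence $\theta:=\lambda\{\om:v\in\F'\}>0$.

The classes $[\La]$ for which $\La\cap U$ spans $U$ are dense in $X_W$. Fix one of them. For regular $\om$ with $v\in\F'$, Theorem \ref{thm:curves}(2) and Minkowski's theorem show that $c(\ell_\om(t))\La$ has non-zero vectors tending to zero. So $f([\ell_\om(t)\La])=0$ for large $t$. For the other regular $\om$, the upper mean of $\psi_\epsilon(\ell_\om(t)\Ga)f([\ell_\om(t)\La])$ is at most $1$, by Theorem \ref{thm:curves}(1). Proposition \ref{prop:vol} and Lemma \ref{lem:duality} now give
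\begin{equation}\label{eq:escape}
\limsup_{T\to\infty}\mu_{T,\La}(f)\leq1-\theta\qquad\text{for all }f\in C_c(X_{k,d})\text{ with }0\leq f\leq1.
\end{equation}
This is the assertion on loss of mass.

We next find a dense set of points with the opposite behavior. Let $O_0\subseteq X_W$ be open and relatively compact, and put $\epsilon:=\theta/4$. Let $\varpi_T$ be the distribution of $c(\gamma)$ for $\gamma$ uniform in $\Ga_T$. Choose $T_n\to\infty$ such that $\varpi_{T_n}$ converges to a probability measure $\varpi$ on the one-point compactification of $\SL(W)$.

Choose a compact $C\subseteq\SL(W)$ with $\varpi(\SL(W)\smallsetminus C)<\epsilon$. Then choose a compact $B\subseteq X_W$ with $B\supseteq CO_0$ and $m_W(B)>1-\epsilon$. Let $f\in C_c(X_{k,d})$, $0\leq f\leq1$, be equal to $1$ on the images of $B$ under all isometric embeddings $W\to V$.

For a non-empty open set $O\subseteq O_0$, put $\Theta(h):=m_W(O\cap h^{-1}B)/m_W(O)$. By \eqref{eq:polar},
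$$\frac1{m_W(O)}\int_O\mu_{T_n,\La}(f)\,dm_W([\La])\geq\int\Theta\,d\varpi_{T_n}.$$
The function $\Theta$ is continuous and equals $1$ on $C$. By the Howe--Moore theorem \cite{HM79}, it tends to $m_W(B)$ at infinity. So the right side has a limit, which is at least $(1-\epsilon)^2>1-\theta/2$.

The value $\mu_{T,\La}(f)$ is continuous in $[\La]$. Hence, for every $n$, the set of $[\La]\in O_0$ with $\mu_{T,\La}(f)>1-\theta/2$ for some $T>n$ is open and dense in $O_0$. By \eqref{eq:escape}, so is the set of $[\La]\in O_0$ with $\mu_{T,\La}(f)<1-3\theta/4$ for some $T>n$. On the intersection of all these sets, $\mu_{T,\La}(f)$ has no limit. Since countably many sets $O_0$ cover $X_W$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:SO}: The orthogonal groups}\label{sec:SO}

Let $\langle\cdot,\cdot\rangle$ be the form of signature $(p,q)$. Orthogonality in the proof of Theorem \ref{thm:SO} refers to this form. For $x_0,u\in V$, the map
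$$X_{x_0,u}:x\mapsto\langle x,u\rangle x_0-\langle x,x_0\rangle u$$
belongs to the Lie algebra $\mathfrak l$ of $L$.

In the usual coordinates $Y=(y_1,\dots,y_q)$ on $\fa$, we have $\tp(Y)=y_1$ on $\fa^+$ and $2\rho(Y)=\sum_i(d-2i)y_i$. Therefore
$$\F=\{(1,\dots,1)\}\ \text{ if }p>q,\qquad\F=\{(1,\dots,1,y):|y|\leq1\}\ \text{ if }p=q.$$
The algebra $\mathfrak l$ is simple unless $(p,q)=(2,2)$, and in that case $L_v=L$ for $|y|<1$. So Remark \ref{rem:irr} applies. Let $1=a_1\geq\dots\geq a_d$ be the eigenvalues of $v\in\F$ on $V$.

\begin{lemma}\label{lem:slopes}
Let $U\subset V$ have dimension $j$, with $0<j<d$. Then $\chi_v(U)=a_1+\dots+a_j$, unless $p=q=j$ and $U$ is totally isotropic. In that case $\chi_v(U)=q-1\pm y$, with a sign that depends only on $U$.
\end{lemma}

\begin{proof}
For $j\neq d/2$, the module $\bigwedge^jV$ is absolutely irreducible. For $j=d/2$, its complexification is the sum of the two eigenspaces of the Hodge star. These are irreducible, with highest weights $(1,\dots,1,\pm1)$. If $p>q$, the largest eigenvalue of $v$ on each of them is $q=a_1+\dots+a_j$. If $p=q$, the largest eigenvalues are $q-1\pm y$. The star of $w_U$ is a Pl\"ucker vector of $U^\perp$, so $w_U$ lies in a single eigenspace exactly when $U=U^\perp$.
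\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SO}]
The averages $(a_1+\dots+a_j)/j$ are non-increasing in $j$. So under our hypothesis $W$ is semistable, by Lemma \ref{lem:slopes}.

For the last assertion of the theorem, let $p=q$, let $\dim W=q+1$, and let $U\subset W$ be a totally isotropic $q$-plane. At one endpoint of $\F$ we have
$$s_v(U)=\frac{q-2}{q}<\frac{q-1}{q+1}=s_v(W).$$

If $k\leq q<p$, then $\chi_v(w)=1=s_v(W)$ for all $0\neq w\in W$. So $M_v$ acts trivially on $W$, and $M_v=L\times\{1\}$ by Proposition \ref{prop:M}. Now \eqref{eq:nu} gives part 2.

Let $k>q$, and let $v\in\F$ satisfy $L_v=L$. We prove part 1 by showing that $M_v=G$. Since $a_k\leq0<a_1$, we have $s_v(W)<1$, and $s_v(U)>s_v(W)$ for all $0\neq U\subsetneq W$.

\emph{Step 1: general properties.} Let $S$ be the projection of $M_v$ to $\SL(W)$, with Lie algebra $\fs$. If $S$ preserved a subspace $0\neq U\subsetneq W$, it would fix $w_U$, being generated by unipotents. This contradicts Proposition \ref{prop:M}. So $S$ acts irreducibly, and hence it is semisimple.

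If $g\in L$ preserves $W$, then $(g,g|_W)$ acts on $\T^{i,j}$ as $g$ does on $V^{\otimes(i+j)}$, so it permutes the tensors \eqref{eq:M}. Thus
\begin{equation}\label{eq:norm}
(Y,Y|_W)\text{ normalizes the Lie algebra of }M_v\text{ whenever }Y\in\mathfrak l\text{ preserves }W.
\end{equation}

\emph{Step 2: $S=\SL(W)$.} This is clear for $k=2$, so let $k\geq3$.

Suppose that $W$ is non-degenerate. By \eqref{eq:norm}, $\fs$ is an $\mathfrak{so}(W)$-submodule of $\mathfrak{sl}(W)$. The latter is the sum of $\mathfrak{so}(W)$ and the module of traceless self-adjoint maps. This module is irreducible, has larger dimension than $\mathfrak{so}(W)$, and generates $\mathfrak{sl}(W)$. So either $\fs=\mathfrak{sl}(W)$ or $\fs\subseteq\mathfrak{so}(W)$.

In the second case, $M_v$ fixes the dual form $w\in\mathrm{Sym}^2W$. Now $\mathrm{Sym}^2V$ is the sum of an invariant line and an irreducible module on which $v$ has largest eigenvalue $2$. The tensor $w$ has rank $k<d$, so it is not on that line. Hence $\chi_v(w)=2>2s_v(W)$, contradicting Proposition \ref{prop:M}.

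Suppose that $W$ is degenerate, and let $0\neq x_0\in W\cap W^\perp$. For $u\perp x_0$, the map $X_{x_0,u}$ restricts on $W$ to $x\mapsto\langle x,u\rangle x_0$. These restrictions are all the nilpotent maps $W\to\R x_0$, and they normalize $\fs$ by \eqref{eq:norm}. As $\fs$ is semisimple, each of them can be written as $X=X'+X''$, with $X'\in\fs$ and $X''$ centralizing $\fs$.

The element $X'$ is ad-nilpotent in $\fs$, hence nilpotent, and it commutes with $X$. So $X''$ is nilpotent, and it vanishes by Schur's lemma. Therefore $\fs$ contains all nilpotent maps into $\R x_0$. By conjugation, it contains all nilpotent maps into $\R hx_0$, for every $h\in S$. The orbit $Sx_0$ contains a basis of $W$, and in that basis $\fs$ contains every off-diagonal elementary matrix. So $\fs=\mathfrak{sl}(W)$.

\emph{Step 3: $M_v=G$.} The group $M_v$ projects onto both factors of $G$. If $M_v\neq G$, then, since $\mathfrak{sl}(W)$ is simple, the Lie algebra of $M_v$ is the graph of a surjective homomorphism $\zeta:\mathfrak l\to\mathfrak{sl}(W)$. By \eqref{eq:norm}, $\zeta(Y)$ is the traceless part of $Y|_W$ whenever $Y$ preserves $W$.

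For $(p,q)=(2,2)$ we have $k=3$, and no surjection exists because $6<8$. In all other cases $\mathfrak l$ is simple, so $\zeta$ is an isomorphism. If $k\leq d-2$, choose independent $x_0,u\in W^\perp$. Then $X_{x_0,u}\neq0$ vanishes on $W$, contradicting injectivity. If $k=d-1$, comparing dimensions gives $d(d-1)/2=d(d-2)$, so $d=3$.

Finally, let $d=3$, let $W$ be non-degenerate, and let $Y$ span $\mathfrak{so}(W)$. Its eigenvalues on $W$ are $\pm a$, for some complex $a\neq0$. Then $\mathrm{ad}\,Y$ has eigenvalues $0,\pm a$ on $\mathfrak l$, while $\mathrm{ad}\,\zeta(Y)$ has eigenvalues $0,\pm2a$ on $\mathfrak{sl}(W)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shapes}]
Let $B$ be the Gram matrix of $Q$, and let $Q^*$ be the form with Gram matrix $B^{-1}$. After a change of sign, its signature is $(p,q)$ with $p\geq q\geq1$. Put $L:=\SO(Q^*)^\circ$ and $\Ga:=L\cap\SL(d,\Z)$. This is a lattice by the theorem of Borel and Harish-Chandra.

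Choose $u\in\Z^d$ with $Q(u)=a$. Let $W:=u^\perp$ be its Euclidean complement, and put $\La:=\Z^d\cap W$. For $\gamma\in\Ga$ we have
$$\gamma\La=\Z^d\cap({}^t\gamma^{-1}u)^\perp,\qquad Q({}^t\gamma^{-1}u)=a.$$

The plane $W$ is the $Q^*$-orthogonal complement of $Bu$, and $Q^*(Bu)=a\neq0$. So $W$ is non-degenerate. If $p=q$, its Witt index is $q-1$. Also $\dim W=d-1>q$. By Theorem \ref{thm:SO}, $\mu_{T,\La}$ converges to a measure of the form \eqref{eq:lift}. Every $m_U$ projects to the same measure on the space of shapes, and that measure has full support. Hence the shapes of the lattices $\gamma\La$ are dense.
\end{proof}

\end{document}
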